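\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ainf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\BdR}{\mathbb{B}_{\mathrm{dR}}^+}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

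\title{A short proof of the sheafified $p$-adic\\ Riemann--Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a perfectoid Tate algebra over $\Q_p^{\mathrm{cyc}}$ and let $X$ be a smooth adic space over $\BdR(K)/(\ker\theta)^\alpha$. We give a short proof of Yu's canonical isomorphism of \'etale sheaves
\[
R^1\nu_*\big(\GL_r(\BdR/(\ker\theta)^\alpha)\big)\cong \MIC_r(X)\{-1\}.
\]
The main point is that the divergent Taylor series comparing two toric charts can be summed \'etale locally, by extracting one root in a commutative algebra. This single construction gives descent along the toric tower, independence of the chart, and functoriality in $X$.
\end{abstract}

\tableofcontents

\section{Introduction}

On a complex manifold, the Taylor series of an integrable connection converges and identifies nearby fibres. This is how the classical Riemann--Hilbert correspondence turns a connection into a local system.

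In $p$-adic geometry, local systems are replaced by bundles over Scholze's period sheaf $\BdR$ \cite{Sch13}. Liu and Zhu \cite{LZ} attached connections to the bundles that come from $\Q_p$-local systems on a variety over a finite extension of $\Q_p$. For a general connection, however, the relevant Taylor series diverges, and the equivalences constructed in \cite{LMNQW,LMNQ,CLWYZ} all impose a smallness or nilpotence condition. Yu \cite{Yu} showed that no such condition is needed if one only asks for isomorphism classes, \'etale locally. His theorem deforms the sheafified $p$-adic Simpson correspondence of Heuer \cite{Heu22}. The purpose of this paper is to prove it in a simpler way.

\subsection{Sheafified $p$-adic Riemann--Hilbert correspondence}

Fix a perfectoid Tate--Huber pair $(K,K^+)$ over $\Q_p^{\mathrm{cyc}}$ and an integer $\alpha\geq1$. We use the following objects throughout.
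\begin{itemize}
\item $\bB_\alpha$ is the $v$-sheaf $\BdR/(\ker\theta)^\alpha$, and $B_\alpha=\bB_\alpha(K)$. A \emph{$\bB_\alpha$-bundle} is a finite locally free $\bB_\alpha$-module for the $v$-topology.
\item $X$ is a smooth adic space over $B_\alpha$, $\ol X$ is its base change to $K$, and $\nu:\ol X_v\to\ol X_\et=X_\et$ is the projection.
\item $\Omega_X\{-1\}=\Omega_{X/B_\alpha}\otimes_{\BdR(K)}(\ker\theta)^{-1}$, and $\wt d$ is the composite $\calO_X\to\Omega_{X/B_\alpha}\to\Omega_X\{-1\}$. A \emph{connection} always means a vector bundle $M$ with an integrable connection $\nabla:M\to M\otimes\Omega_X\{-1\}$ relative to $\wt d$.
\end{itemize}
Sheafifying the isomorphism classes of connections of rank $r$ on $X_\et$ gives a sheaf $\MIC_r(X)\{-1\}$. Doing the same for $\bB_\alpha$-bundles gives $R^1\nu_*\big(\GL_r(\bB_\alpha)\big)$.

\begin{theo}[{\cite[Theorem 1.1]{Yu}}]\label{main}
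For every $r\geq1$ there is a canonical isomorphism of sheaves on $X_\et$
\[
\mathrm{RH}_{X,r}:R^1\nu_*\big(\GL_r(\bB_{\alpha})\big)\cong\MIC_r(X)\{-1\}.
\]
It commutes with pull-back along every morphism of smooth adic spaces over $B_\alpha$. For $\alpha=1$ it is Heuer's isomorphism $\mathrm{HTlog}$.
\end{theo}

\begin{rmk}
The assertion about arbitrary pull-backs is not part of Yu's statement; our proof gives it at no extra cost. The paper \cite{Yu} also contains a separate theorem on moduli stacks, which we do not discuss.
\end{rmk}

\subsection{Parallel transport between toric towers}

Let $t$ be Fontaine's generator of $\ker\theta$. A toric chart $T$ on $\Spa(A,A^+)$ gives a perfectoid tower and a map $s$ from $A$ to the ring $\bB_\alpha$ of that tower. High enough in the tower, a connection can be exponentiated to a descent datum, and hence to a $\bB_\alpha$-bundle. This recipe is that of \cite{Yu}, and goes back to Faltings \cite{Fal} for $\alpha=1$. That it is locally bijective follows from the method of Tate and Sen \cite{Sen,BC}. The real difficulty is to show that the resulting class descends along the tower and does not depend on the chart.

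For the descent, \cite[Subsections 4.2--4.3]{Yu} extends twisted cocycles from $p^n\Z_p^d$ to $\Z_p^d$. This is done by simultaneous block diagonalization, followed by the construction of compatible twisted roots of matrices by induction on $\alpha$. Charts are compared by a further argument with locally analytic vectors \cite[Subsection 4.4]{Yu}. We replace all of this by one explicit isomorphism (Theorem \ref{compare}).

On the product of two towers, the two maps $s,s'$ satisfy $s'(T_i)=s(T_i)e^{ty_i}$ for certain elements $y_i$. The two bundles ought to be identified by parallel transport,
\begin{equation}\label{formal}
m\longmapsto\sum_k\frac{y^k}{k!}\otimes\nabla^km,
\end{equation}
but this series diverges in general. Replace the operators $\nabla_i$ by commuting variables $x_i$. We show, using the Cayley--Hamilton theorem, that the substitution $x^k\mapsto\nabla^km$ factors through a \emph{finite commutative} algebra $C$, although it is not a ring homomorphism. In $C$ the series $\exp(p^Ny\cdot x)$ converges for large $N$, and \'etale locally it has a $p^N$-th root. Any such root can be used in place of $\exp(y\cdot x)$ in \eqref{formal}. No eigenvalues have to be separated and no compatibility between roots has to be arranged.

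Several ingredients have a history. The $y_i$ measure the difference of two points of the Higgs--Tate torsor of \cite{AGT}, and for small objects \eqref{formal} is the gluing map of \cite{Fal}. Extending the exponential over a commutative spectral algebra is the idea behind Faltings' twisted pull-back and Heuer's global correspondence \cite{Heu23}; see \cite{Bha} for the formulation by the Simpson gerbe. These works concern $\alpha=1$, where the spectral algebra acts on the bundle. What we add is Lemma \ref{symbol}, which makes the idea usable for $\alpha>1$, where it does not act. The passage from operators to symbols is borrowed from deformation quantization, as in \cite{PS}.

The proof uses no result of \cite{Yu} and no case of the $p$-adic Simpson correspondence. Its inputs are the general facts listed in Subsection \ref{facts}.

\subsection{Notations}

\noindent(1) We fix $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ and put $t=\log[\epsilon]$, a generator of $\ker\theta$ in $\BdR$. Since $t$ is nilpotent in all our rings, the exponential of a multiple of $t$ is a finite sum.

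\medskip
\noindent(2) We use multi-index notation, and $a\cdot x=\sum_ia_ix_i$. Banach algebras are over $\Q_p$, and matrices carry the maximum norm. Rings of integral elements are usually omitted.

\medskip
\noindent(3) A map of complete Tate--Huber pairs is \emph{standard \'etale} if it is a composite of rational localizations and finite \'etale maps. Smoothness of $X$ means that it is locally standard \'etale over a closed polydisc over $B_\alpha$.

\section{Foundations of smooth adic spaces over $B_\alpha$}

\subsection{Facts on perfectoid spaces}\label{facts}

Let $Y$ be an affinoid perfectoid space over $K$ and put $R=\bB_\alpha(Y)$.
\begin{enumerate}[(P1)]
\item The ring $R=\big(\Ainf(\calO^+(Y))/(\ker\theta)^\alpha\big)[\frac1p]$ is a Banach algebra, flat over $\Q_p[t]/t^\alpha$, and $R/t^j=\bB_j(Y)$ for $1\le j\leq\alpha$. In particular $R/t=\calO(Y)$. We have $H^1(Y_v,\calO)=0$, and $\bB_\alpha(Y\times S)=C^0(S,R)$ for profinite $S$. See \cite[Section 6]{Sch13} and \cite[Proposition 8.8]{Sch17}.
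\item Standard \'etale $\calO(Y)$-algebras are perfectoid \cite[Theorems 6.3 and 7.9]{Sch12}. The local rings of $Y$ are henselian \cite[Lemma 2.4.17]{KL1}.
\item A finite locally free $\calO$-module on $Y_v$ is free on an open covering of $Y$ \cite[Theorem 3.5.8]{KL2}.
\item If $Y$ is the limit, as a diamond, of a tower of affinoid adic spaces $Y_n$, then $|Y|=\varprojlim|Y_n|$, and every quasi-compact quasi-separated \'etale $Y$-space is pulled back from one over some $Y_n$ \cite[11.22, 11.23 and 15.6]{Sch17}.
\item If a Tate ring $S$ is a topological direct summand, as an $S$-module, of a perfectoid $S$-algebra, then $S$ is sheafy \cite[Section 6.3]{SW}. For sheafy $S$, the ideal $(gZ_1-f_1,\dots,gZ_l-f_l)\subseteq S\langle Z_1,\dots,Z_l\rangle$ defining a rational localization is closed \cite[Theorem 1.2.7]{Ked}.
\end{enumerate}

Suppose that $Y\to W$ is a torsor under a profinite group $G$. By (P1) and descent of sheaves, the $\bB_\alpha$-bundles on $W$ that become free on $Y$ are equivalent to finite free $R$-modules with a continuous semi-linear $G$-action. We use this equivalence without comment.

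\subsection{Algebras with a toric chart}\label{charts}

Standard \'etale maps $P\to A$ have the usual lifting property:
\begin{enumerate}
\item[(L)] If $S\to S'$ is a surjection of Banach $P$-algebras with nilpotent kernel, then every continuous $P$-algebra map $A\to S'$ lifts uniquely to $S$.
\end{enumerate}
For finite \'etale maps this is algebra. For rational localizations it follows from the universal property, because invertibility and power-boundedness can be tested in $S'$. Rational subsets and finite \'etale algebras also lift uniquely along such surjections, which gives $X_\et=\ol X_\et$.

\begin{defi}
A \emph{chart} on an affinoid $U=\Spa(A)\in X_\et$ is a standard \'etale map $B_\alpha\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle\to A$. We denote it by $T$.
\end{defi}

Charts exist locally, since the unit disc is the union of the loci $|T|=1$ and $|T-1|=1$. Fix one. By (L) for trivial square-zero extensions, the module of continuous differentials of $A/B_\alpha$ is free on the $d\log T_i$. The dual basis consists of commuting continuous derivations $\partial_i=T_i\,\partial/\partial T_i$.

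Put $\ol A=A\widehat\otimes_{B_\alpha}K$, $A_n=A[T_1^{1/p^n},\dots,T_d^{1/p^n}]$ and $U_n=\Spa(A_n)$. Then $U_n\to U$ is a finite \'etale covering and $T^{1/p^n}$ is a chart on $U_n$. By (P2), $U_\infty=\varprojlim\ol U_n$ is affinoid perfectoid, with
\[
\calO(U_\infty)=\ol A\,\widehat\otimes_{K\langle T^{\pm1}\rangle}K\langle T^{\pm1/p^\infty}\rangle=\widehat\bigoplus_{\lambda\in\Lambda}\ol A\,T^\lambda,\qquad\Lambda=\big(\Z[\tfrac1p]\cap[0,1)\big)^d.
\]
It is a torsor over $\ol U$ under $\Gamma=\Z_p^d$, where $a\in\Gamma$ multiplies $T_i^{1/p^n}$ by $\zeta_{p^n}^{a_i}$.

In the rest of this section $R=\bB_\alpha(U_\infty)$. By (L), there is a unique continuous $B_\alpha$-algebra map $s:A\to R$ which lifts $A\to\calO(U_\infty)$ and sends $T_i$ to $[T_i^\flat]$, where $T_i^\flat=(T_i,T_i^{1/p},\dots)$. Moreover,
\begin{equation}\label{action}
a\circ s=s\circ e^{ta\cdot\partial}\qquad(a\in\Gamma).
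\end{equation}
Indeed, both sides are continuous $B_\alpha$-algebra maps that agree modulo $t$ and send $T_i$ to $e^{ta_i}[T_i^\flat]$, so (L) applies. The following decomposition also appears in \cite[Subsection 3.2]{Yu}; we give a direct proof.

\begin{lemma}\label{decomp}
The map $N:=\widehat\bigoplus_{\lambda\in\Lambda}A\,T^\lambda\to R$, $fT^\lambda\mapsto s(f)[(T^\flat)^\lambda]$, is an isomorphism of Banach spaces.
\end{lemma}

\begin{proof}
We first check that $A/t=\ol A$. This holds for the torus and is preserved by finite \'etale extensions. Suppose it holds for $A$, and let $A'=A\langle f_1/g,\dots,f_l/g\rangle$. By the open mapping theorem $A\langle Z\rangle/t=\ol A\langle Z\rangle$. By (P5), the kernel of the surjection $A\langle Z\rangle\to\ol{A'}$ is then generated by $t$ and the $gZ_i-f_i$. Hence $A'/t=\ol{A'}$.

Using the open mapping theorem again, we find that $N\to R$ is bijective modulo $t$. As $t$ is nilpotent and $R$ is flat over $\Q_p[t]/t^\alpha$, it is bijective. Being continuous, it is a homeomorphism.
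\end{proof}

In particular $A$ is a direct summand of $\bB_\alpha(U_\infty)$, compatibly with standard \'etale extensions, so that $\calO_X$ is an \'etale sheaf.

We identify $R$ with $N$. The terms with $p^n\lambda\in\Z^d$ form the subring $A_n$, embedded by the map $s$ of the chart $T^{1/p^n}$. Each $AT^\lambda$ is $\Gamma$-stable by \eqref{action}. Thus the projection $\pr_n:R\to A_n$ is $A$-linear and $\Gamma$-equivariant, and $\pr_n(v)\to v$ for every $v\in R$.

Give $A$ the norm whose unit ball is a ring of definition containing the $T_i^{\pm1}$ and the image of $\Ainf(K^+)$. Then $\|\sum f_\lambda T^\lambda\|=\max\|f_\lambda\|$ is a submultiplicative norm defining the topology of $R$.

\subsection{Decompletion}

We need only the following form of the Tate--Sen approximation.

\begin{prop}\label{decompletion}
Let $V$ be a finite free $R$-module with a continuous semi-linear $\Gamma$-action. For large $n$, there is a basis of $V$ whose $A_n$-span is stable under $p^n\Gamma$.
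\end{prop}

\begin{proof}
Let $\sigma_1,\dots,\sigma_d$ be the standard generators of $p^n\Gamma$, so that
\[
\sigma_i(fT^\lambda)=[\epsilon^{p^n\lambda_i}]\,e^{p^nt\partial_i}(f)\,T^\lambda.
\]
Write $R=A_n\oplus R_1\oplus\dots\oplus R_d$, where $R_i$ collects the $\lambda$ for which $i$ is the least index with $p^n\lambda_i\notin\Z$. Let $\pi_i$ be the projection onto $R_i$.

The element $[\epsilon^{1/p}]-1$ is a unit, as it lifts $\zeta_p-1$. Let $c\geq1$ bound the norm of its inverse. For $b\in\Z[\frac1p]\setminus\Z$ we have $1/p\in\Z_pb$, so $[\epsilon^b]-1$ divides $[\epsilon^{1/p}]-1$ in $\Ainf(K^+)$, and its inverse also has norm at most $c$. Take $n$ so large that $\|e^{p^nt\partial_i}-1\|<1/c$ on $A$ for all $i$. Then $\|\sigma_i\|\le1$, and the geometric series shows that $\sigma_i-1$ is invertible on $R_i$, with inverse of norm at most $c$.

Choose a basis $\mathbf v$ of $V$ and write $\sigma_j\mathbf v=\mathbf v(1+u_j)$. For large $n$ we have $\|u_j\|\leq\eta:=|p|/c^2$ for all $j$. Put $\delta=\max_j\|u_j-\pr_nu_j\|\leq\eta$. Since $\sigma_i$ and $\sigma_j$ commute,
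\[
(\sigma_i-1)u_j-(\sigma_j-1)u_i=u_j\sigma_j(u_i)-u_i\sigma_i(u_j),
\]
and the right side lies within $\eta\delta$ of a matrix over $A_n$. Apply $(\sigma_i-1)^{-1}\pi_i$ and sum over $i$. With $h=\sum_i(\sigma_i-1)^{-1}\pi_iu_i$, we get
\[
\|u_j-\pr_nu_j-(\sigma_j-1)h\|\leq c\eta\delta,\qquad\|h\|\leq c\delta<1.
\]
In the basis $\mathbf v(1-h)$, the matrix of $\sigma_j$ is $1+u_j'=(1-h)^{-1}(1+u_j)(1-\sigma_jh)$. Here $u_j'$ differs from $u_j-(\sigma_j-1)h$ by at most $c^2\eta\delta=|p|\delta$, so $\|u_j'-\pr_nu_j\|\leq|p|\delta$. The new basis therefore satisfies the same bound $\eta$, and its $\delta$ is smaller by a factor $|p|$ at least.

Iterating, we obtain a convergent sequence of bases. The $A_n$-span of the limit basis is closed and stable under the $\sigma_j$, hence under $p^n\Gamma$.
\end{proof}

\section{Sheafified $p$-adic Riemann--Hilbert correspondence}

We construct the inverse of $\mathrm{RH}_{X,r}$, going from connections to bundles.

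\subsection{Local construction}\label{local}

Let $T$ be a chart on $U=\Spa(A)$, and let $M$ be a free $A$-module of rank $r$. Writing $\nabla=\sum_i\nabla_i\otimes t^{-1}d\log T_i$, we see that a connection on $M$ amounts to commuting additive operators $\nabla_1,\dots,\nabla_d$ with
\[
\nabla_i(fm)=t\partial_i(f)\,m+f\,\nabla_i(m).
\]
In a basis, $\nabla_i=t\partial_i+\Theta_i$ with $\Theta_i\in\Mat_r(A)$.

\begin{defi}
A connection on $U$ is \emph{$T$-small} if it has a basis in which the entries of all $p^{-2}\Theta_i$ are power-bounded.
\end{defi}

Replacing $(U,T)$ by $(U_n,T^{1/p^n})$ multiplies $\Theta_i$ by $p^n$. So \emph{every connection is \'etale locally small for some chart}.

Let $M$ be $T$-small. Expand $\nabla^k$ into words in the $\Theta_i$ and $t\partial_i$. A nonzero word has fewer than $\alpha$ letters of the second kind, so $\|\nabla^k\|=O(|p|^{2|k|})$. Hence $e^{a\cdot\nabla}$ converges for all $a\in\Gamma$, and $e^{a\cdot\nabla}(fm)=e^{ta\cdot\partial}(f)\,e^{a\cdot\nabla}(m)$. By \eqref{action}, the formula
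\[
a(v\otimes m)=a(v)\otimes e^{a\cdot\nabla}m
\]
defines a continuous semi-linear action of $\Gamma$ on $\bB_\alpha(U_\infty)\otimes_{s,A}M$.

\begin{defi}
We denote by $\bV_T(M)$ the corresponding $\bB_\alpha$-bundle on $\ol U$.
\end{defi}

The construction does not involve a basis. It does not depend on $\epsilon$ either: replacing $\epsilon$ by $\epsilon^u$ multiplies $\nabla_i$ by $u$ and the coordinates $a_i$ by $u^{-1}$. By the uniqueness in (L), it commutes with restriction to $(U_n,T^{1/p^n})$, and to standard \'etale $U$-spaces with the induced chart.

\subsection{Independence of toric charts}

\begin{theo}\label{compare}
Let $g:U'=\Spa(A')\to U=\Spa(A)$ be a morphism of smooth affinoid spaces over $B_\alpha$, with arbitrary charts $T'$ and $T$. Let $M$ be a $T$-small connection such that $M'=g^*M$ is $T'$-small. Then $\bV_{T'}(M')$ and $g^*\bV_T(M)$ are isomorphic \'etale locally on $U'$.
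\end{theo}

We also write $g$ for the map $A\to A'$, and we mark the objects attached to $T'$ with a prime. With $w_{ij}=\partial'_j(gT_i)/gT_i$, the connection on $M'=A'\otimes_AM$ is
\begin{equation}\label{pullback}
\nabla_j'(f\otimes m)=t\partial'_j(f)\otimes m+\sum_ifw_{ij}\otimes\nabla_im.
\end{equation}

Put $Y=U_\infty\times_{\ol U}U'_\infty$ and $G=\Gamma\times\Gamma'$. Then $Y$ is a $G$-torsor over $\ol{U'}$. It is affinoid perfectoid, being a limit of finite \'etale coverings of $U'_\infty$. In this subsection $R=\bB_\alpha(Y)$. The charts give maps $s:A\to R$ and $s':A'\to R$ with $s'g\equiv s\pmod t$. The two bundles in the theorem correspond to the modules
\[
V'=R\otimes_{s',A'}M'\qquad\text{and}\qquad V=R\otimes_{s,A}M,
\]
on which $\gamma=(a,b)\in G$ acts by $\gamma\otimes e^{b\cdot\nabla'}$ and $\gamma\otimes e^{a\cdot\nabla}$ respectively.

We first compare $s$ and $s'$.

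\begin{lemma}\label{displacement}
There is $y\in R^d$ such that
\begin{align}
s'(gf)&=\sum_k\frac{(ty)^k}{k!}\,s(\partial^kf)&&(f\in A),\label{taylor}\\
\gamma(y)-y&=z(b)-a&&(\gamma=(a,b)\in G),\label{cocycle}
\end{align}
where each $z_i(b)$ is a polynomial in $b$ over $R$, with constant term $0$ and linear part $\sum_js'(w_{ij})b_j$.
\end{lemma}

\begin{proof}
In order to divide by $t$, we work one level higher. Lift $A'$ to a standard \'etale $B_{\alpha+1}\langle T'^{\pm1}\rangle$-algebra $\wt A'$, and lift $gT_i$ to a unit $\tau_i\in\wt A'$. Subsection \ref{charts} provides a map $\wt s':\wt A'\to\wt R=\bB_{\alpha+1}(Y)$ lifting $s'$. Both $\wt s'(\tau_i)$ and $[T_i^\flat]$ reduce to $T_i$ modulo $t$, and multiplication by $t$ identifies $R$ with $t\wt R$. So we may define $y_i\in R$ by
\[
ty_i=\log\big(\wt s'(\tau_i)/[T_i^\flat]\big)\quad\text{in }\wt R.
\]
Both sides of \eqref{taylor} are continuous $B_\alpha$-algebra maps $A\to R$. They agree modulo $t$ and send $T_i$ to $[T_i^\flat]e^{ty_i}$, so they are equal by (L). Next, \eqref{action} for $\wt A'$ gives
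\[
t(\gamma y_i-y_i)=\wt s'\Big(\log\big(e^{tb\cdot\partial'}(\tau_i)/\tau_i\big)\Big)-ta_i.
\]
The logarithm is a polynomial in $b$ with coefficients in $t\wt A'$, with constant term $0$ and linear part $t\sum_jb_j\partial'_j(\tau_i)/\tau_i$. Dividing by $t$ gives \eqref{cocycle}.
\end{proof}

Now let $R[x]=R[x_1,\dots,x_d]$, with $G$ acting on the coefficients. For $P=\sum_kc_kx^k\in R[x]$ and $m\in M$, put
\[
\langle P,m\rangle=\sum_kc_k\otimes\nabla^km\in V.
\]
This pairing is $R$-linear in $P$, and $B_\alpha$-linear and continuous in $m$. Let $D_i$ be the derivation $t\,\partial/\partial x_i$ of $R[x]$. The commutativity of the $\nabla_i$ and the Leibniz rule give
\begin{equation}\label{rules}
\langle P,\nabla_im\rangle=\langle x_iP,m\rangle,\qquad\langle P,fm\rangle=\sum_k\frac{s(\partial^kf)}{k!}\,\langle D^kP,m\rangle\quad(f\in A).
\end{equation}
Fix a basis of $M$. Let $\chi_i\in R[x_i]$ be the image under $s$ of the characteristic polynomial of $\Theta_i$, and consider the ideal
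\[
J=(t,\chi_1,\dots,\chi_d)\subseteq R[x].
\]
It is $G$-stable, because $G$ fixes $s(A)$ modulo $t$. For $N\geq0$ we have $D_i(J^{N+1})\subseteq tJ^N\subseteq J^{N+1}$.

\begin{lemma}\label{symbol}
We have $\langle P,m\rangle=0$ for all $P\in J^{2\alpha}$ and $m\in M$.
\end{lemma}

\begin{proof}
Let $V_N\subseteq V$ be the submodule spanned by the $\langle P,m\rangle$ with $P\in J^N$ and $m\in M$. It suffices to show that $V_{N+2}\subseteq tV_N$. Let $P\in J^{N+1}$. Clearly $\langle tP,m\rangle\in tV_N$, so we have to treat $\langle\chi_iP,m\rangle$.

Write $\det(x_i-\Theta_i)=\sum_lf_lx_i^l$. By \eqref{rules},
\[
\Big\langle P,\sum_lf_l\nabla_i^lm\Big\rangle=\langle\chi_iP,m\rangle+\sum_l\sum_{k\neq0}\frac{s(\partial^kf_l)}{k!}\,\langle x_i^lD^kP,m\rangle.
\]
Since $\nabla_i\equiv\Theta_i\pmod t$, the Cayley--Hamilton theorem gives $\sum_lf_l\nabla_i^lm\in tM$. Hence the left side lies in $tV_N$. So does the double sum, because $D^kP\in tJ^N$ for $k\neq0$.
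\end{proof}

The pairing, the derivations $D_i$ and the action of $G$ therefore pass to the commutative $R$-algebra
\[
C=R[x]/J^{2\alpha}.
\]
The products $x^l\chi^k$ with $0\leq l_i<r$ form an $R$-basis of $R[x]$, so $C$ is a finite direct sum of modules $R/t^j$. By (P1) it is a Banach algebra, whose topology is the quotient topology from the polynomials of degree at most $D$, for any large $D$. It follows that the $D_i$, the maps $\langle-,m\rangle$ and the action of $G$ are continuous on $C$.

Choose a power $q$ of $p$ such that $\exp(q\,y\cdot x)$ converges in $C$.

\begin{lemma}\label{root}
After replacing $\ol{U'}$ by the members $W$ of an \'etale covering, and $Y$ by an affinoid perfectoid torsor over $W$ under an open subgroup of $G$, mapping equivariantly to $Y$, there is $E\in C^\times$ with $E^q=\exp(q\,y\cdot x)$. Any such $E$ satisfies
\begin{equation}\label{exp}
D_iE=ty_iE,\qquad\gamma(E)=E\exp\big((\gamma y-y)\cdot x\big)\quad\text{for $\gamma$ near }0.
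\end{equation}
\end{lemma}

\begin{proof}
Roots of units lift through nilpotent ideals of $\Q$-algebras. So it is enough to find the root in $C/JC$, which is finite free over $\calO(Y)$. A finite algebra over a strictly henselian local $\Q$-algebra is a product of such rings, and all its units have $q$-th roots. The local rings of $Y$ are henselian by (P2), so their strict henselizations are unions of finite \'etale extensions. Hence the root exists on a finite \'etale covering $Z$ of a rational neighbourhood of any given point of $Y$. By (P4), $Z=Y\times_{Y/p^nG}W$ for some $n$ and some \'etale $W\to Y/p^nG$. Then $Z\to W$ is an affinoid perfectoid $p^nG$-torsor, and these $W$ form an \'etale covering of $\ol{U'}$.

Applying $D_i$ to $E^q=\exp(q\,y\cdot x)$ gives $qE^{q-1}D_iE=q\,ty_iE^q$, which is the first identity. For $\gamma$ near $0$, both sides of the second identity are defined and have the same $q$-th power. Their ratio $\omega$ thus satisfies $(\omega-1)(1+\omega+\dots+\omega^{q-1})=0$. As $\gamma\to0$ the second factor tends to the unit $q$, so $\omega=1$ for $\gamma$ near $0$.
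\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Make the replacement of Lemma \ref{root}, keeping the notation $G,R,C,V,V'$. All the formulas above remain valid. Define
\[
F:M\to V,\qquad F(m)=\langle E,m\rangle.
\]
By \eqref{rules}, \eqref{exp} and \eqref{taylor},
\[
F(fm)=\sum_k\frac{s(\partial^kf)}{k!}(ty)^kF(m)=s'(gf)F(m).
\]
So $F$ extends to $M'$ by $F(f\otimes m)=s'(f)F(m)$, and then to an $R$-linear map $F:V'\to V$. Modulo $t$, its matrix is the image of the unit $E$ under the ring homomorphism $C\to\Mat_r(R/t)$, $x_i\mapsto\Theta_i$. Hence $F$ is an isomorphism.

It remains to show that $F$ commutes with an open subgroup $G_1\subseteq G$, for then it descends to the finite \'etale covering $Y/G_1$ of $W$. For $\gamma=(a,b)$ near $0$ and all $m\in M$, formulas \eqref{rules}, \eqref{exp} and \eqref{cocycle} give
\[
\gamma F(m)=\langle\gamma(E),e^{a\cdot\nabla}m\rangle=\langle\gamma(E)e^{a\cdot x},m\rangle=\langle Ee^{z(b)\cdot x},m\rangle.
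\]
Consequently, for $f\in A'$,
\begin{equation}\label{orbit}
\gamma F(f\otimes m)=s'(e^{tb\cdot\partial'}f)\,\langle Ee^{z(b)\cdot x},m\rangle.
\end{equation}
Since $z(0)=0$, we can choose $G_1=p^nG$ so small that \eqref{orbit} holds on $G_1$ and $e^{z(b)\cdot x}$ is a convergent power series in $b$ there. Thus for every $m'\in M'$, the function $\gamma\mapsto\gamma F(m')$ on $G_1$ is a convergent power series $\varphi_{m'}(b)$, independent of $a$. The coefficient of $b_j$ in \eqref{orbit} is
\[
s'(t\partial'_jf)F(m)+\sum_is'(fw_{ij})F(\nabla_im),
\]
which is $F(\nabla'_j(f\otimes m))$ by \eqref{pullback}. So the identity $\partial\varphi_{m'}/\partial b_j=\varphi_{\nabla'_jm'}$ holds at $b=0$. It then holds everywhere, because $\varphi_{m'}(b+b')=(0,b)\,\varphi_{m'}(b')$. Taylor's formula now yields
\[
\gamma F(m')=\sum_k\frac{b^k}{k!}F\big((\nabla')^km'\big)=F(e^{b\cdot\nabla'}m')\qquad(\gamma\in G_1),
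\]
which is the required equivariance.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $M$ be a connection of rank $r$ on $W\in X_\et$. Cover $W$ by affinoids with charts $(U,T)$ on which $M$ is small, and cover their fibre products over $W$ in the same way. By Theorem \ref{compare}, the classes of the bundles $\bV_T(M|_U)$ glue to a section of $R^1\nu_*\big(\GL_r(\bB_\alpha)\big)$ over $W$, which depends only on the isomorphism class of $M$. By the same theorem, this section is compatible with pull-back along any morphism of smooth adic spaces over $B_\alpha$. Sheafifying, we obtain a canonical morphism
\[
\Psi:\MIC_r(X)\{-1\}\to R^1\nu_*\big(\GL_r(\bB_\alpha)\big),
\]
functorial in $X$. From now on $R=\bB_\alpha(U_\infty)$ again.

\begin{prop}
The morphism $\Psi$ is injective.
\end{prop}

\begin{proof}
Suppose that two connections $M,M'$ have the same image. Working locally, we may assume that both are $T$-small on $U$. After a further standard \'etale localization, $\bV_T(M)\cong\bV_T(M')$. Choose bases, and let $\rho_a,\rho'_a\in\GL_r(A)$ be the matrices of $e^{a\cdot\nabla}$ on them. The isomorphism is a matrix $\phi\in\GL_r(R)$ with
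\[
\rho'_a\,a(\phi)=\phi\,\rho_a\qquad(a\in\Gamma).
\]
As $\pr_n$ is $A$-linear and equivariant, $\phi_n=\pr_n(\phi)$ satisfies the same equation. The matrices $\phi_n\,\pr_n(\phi^{-1})\in\Mat_r(A_n)$ tend to $1$, so $\phi_n\in\GL_r(A_n)$ for large $n$. By \eqref{action} for $U_n$, an element $a\in p^n\Gamma$ acts on $A_n$ by $e^{ta\cdot\partial}$. Differentiating at $a=0$ gives
\[
\Theta'_i\phi_n+t\partial_i(\phi_n)=\phi_n\Theta_i.
\]
Thus $\phi_n$ is an isomorphism of connections on the \'etale covering $U_n$ of $U$.
\end{proof}

\begin{prop}
The morphism $\Psi$ is surjective.
\end{prop}

\begin{proof}
Let $\bM$ be a $\bB_\alpha$-bundle of rank $r$ on $\ol U$, where $U$ has a chart $T$. By (P3) and (P4), after replacing $U$ by the members of a rational covering of some $U_n$, the bundle $\bM/t$ is free on $U_\infty$. There the graded pieces $t^j\bM/t^{j+1}\bM\cong\calO^r$, $j<\alpha$, have no $H^1$ by (P1). So a basis lifts, and $\bM$ is free on $U_\infty$. Apply Proposition \ref{decompletion} and replace $U$ by some $U_n$ once more. We get $\bM(U_\infty)=R\otimes_AM$ for a $\Gamma$-stable free $A$-module $M$.

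In a basis of $M$, the element $a\in\Gamma$ acts by $\rho_a\circ e^{ta\cdot\partial}$, where $a\mapsto\rho_a\in\GL_r(A)$ is continuous. The action is therefore continuous for the operator norm. Taking logarithms near $0$, we find commuting bounded operators $\nabla_i$ on $M$ such that $a$ acts by $e^{a\cdot\nabla}$ for all $a\in p^n\Gamma$, with $n$ large. Differentiating $a(fm)=e^{ta\cdot\partial}(f)\,a(m)$ shows that the $\nabla_i$ form a connection. For large $n$ it is small on $U_n$, and by construction $\bM|_{\ol U_n}\cong\bV_{T^{1/p^n}}(M|_{U_n})$.
\end{proof}

We define $\mathrm{RH}_{X,r}=\Psi^{-1}$. By the last proof, it is computed by decompleting and differentiating the action of $\Gamma$, so it is the map considered in \cite{Yu}.

Finally, let $\alpha=1$. Then $t=0$ in $A$, and connections are Higgs bundles. The Hodge--Tate isomorphism $\Omega_X\{-1\}\cong R^1\nu_*\calO$ sends $t^{-1}d\log T_i$ to the class of the cocycle $a\mapsto a_i$ on the toric tower. So the Higgs field $\sum_i\Theta_i\otimes t^{-1}d\log T_i$ is represented by the cocycle $a\mapsto a\cdot\Theta$. By its construction in \cite[Section 4]{Heu22}, the inverse of $\mathrm{HTlog}$ sends a sufficiently small Higgs field to the class of the exponential $a\mapsto e^{a\cdot\Theta}$ of this cocycle. This is the cocycle defining $\bV_T(M)$. Every Higgs bundle is \'etale locally as small as we wish, so the two morphisms of sheaves coincide. This completes the proof of Theorem \ref{main}.\qed

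\end{document}
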